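\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}

\title{A short proof of the Makeenko--Migdal equation\\ on compact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Makeenko--Migdal equation for
Yang--Mills theory on any compact surface, orientable or not, with or without
boundary constraints. One real parameter is inserted into the Yang--Mills
density at each corner of the crossing, and the equation reduces to expanding
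the square of a sum of three commuting derivatives. The faces and edges at the
crossing need not be distinct, the graph is never refined, and no theorem about
the partition function is needed.
\end{abstract}

\section{Introduction}

Euclidean Yang--Mills theory on a compact surface $\Sigma$ assigns a random
element $\hol(L)$ of a compact Lie group $K$ to each loop $L$ in $\Sigma$. For
loops that run along a graph $\G$, the law of these holonomies is an explicit
product of heat kernels, one for each face. This formula is due to B. Driver
\cite{Dr} for the plane and to A. Sengupta \cite{Sen1,Sen2} for compact
surfaces. It makes the Wilson loop functionals $\E\{\tr(\hol(L))\}$ into smooth
functions of the areas of the faces, and the \emph{Makeenko--Migdal equation}
is a differential equation for these functions.

To state it, take $K=U(N)$, with the metric and normalized trace
\[
\langle X,Y\rangle=N\,\mathrm{trace}(X^{\ast}Y),\qquad
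\tr(A)=\frac1N\,\mathrm{trace}(A).
\]
Suppose that exactly four oriented edges $e_1,e_2,e_3,e_4$, listed in cyclic
order, leave a vertex $v$ in the interior of $\Sigma$. An edge with both ends
at $v$ is listed twice, once with each orientation. Indices are read modulo
$4$. We call the sector between $e_i$ and $e_{i+1}$ \emph{corner $i$}, we write
$F_i$ for the face containing it, and we write $t_i$ for the area of $F_i$
(Figure \ref{corners.fig}). If $F_i=F_j$, then $t_i$ and $t_j$ are the same
variable.

A loop $L$ has a \emph{simple crossing} at $v$ if it passes through $v$ exactly
twice, going straight across once along each pair of opposite edges. The labels
can then be chosen so that $L=L_1L_2$, where $L_1$ begins with $e_1$ and ends
with $e_4^{-1}$, $L_2$ begins with $e_2$ and ends with $e_3^{-1}$, and neither
visits $v$ in between.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.3]
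\draw[->,thick] (0,0)--(1.2,0) node[right]{$e_1$};
\draw[->,thick] (0,0)--(0,1.2) node[above]{$e_2$};
\draw[->,thick] (0,0)--(-1.2,0) node[left]{$e_3$};
\draw[->,thick] (0,0)--(0,-1.2) node[below]{$e_4$};
\fill (0,0) circle (1.3pt);
\node at (.27,.22){$u_1$}; \node at (-.27,.22){$u_2$};
\node at (-.27,-.24){$u_3$}; \node at (.27,-.24){$u_4$};
\node at (.9,.85){$F_1$}; \node at (-.9,.85){$F_2$};
\node at (-.9,-.85){$F_3$}; \node at (.9,-.85){$F_4$};
\end{tikzpicture}
\caption{Labels near $v$. The parameters $u_i$ are introduced in Section
\ref{proof.sec}.}
\label{corners.fig}
\end{figure}

The equation was found by Yu. Makeenko and A. Migdal \cite{MM} through a formal
path-integral calculation, and was written in terms of area derivatives by V.
Kazakov and I. Kostov \cite{KK}. In the plane it was first proved by T.
L\'{e}vy \cite{LevyMaster} and then by A. Dahlqvist \cite{Dahl}. Driver, B.
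Hall, and T. Kemp \cite{DHK} found three much shorter proofs, which work only
near the crossing. There are also derivations by stochastic calculus \cite{Dr2}
and from lattice loop equations \cite{SSZ}. The result for surfaces is due to
Driver, F. Gabriel, Hall, and Kemp \cite{DGHK}. In it, a graph is called
\textbf{admissible} if it contains $\partial\Sigma$ and all its faces are open
disks.

\begin{theorem}[Makeenko--Migdal Equation for Surfaces \cite{DGHK}]
\label{main.thm}
Let $\G$ be an admissible graph in a compact surface $\Sigma$, and let $L$ be a
loop in $\G$ with a simple crossing at an interior point $v$ of $\Sigma$. Under
the normalized $U(N)$ Yang--Mills measure, with or without constraints on the
boundary holonomies,
\[
\left(\frac{\partial}{\partial t_1}-\frac{\partial}{\partial t_2}
+\frac{\partial}{\partial t_3}-\frac{\partial}{\partial t_4}\right)
\E\{\tr(\hol(L))\}=\E\{\tr(\hol(L_1))\,\tr(\hol(L_2))\}.
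\]
\end{theorem}

The proof in \cite{DGHK} has three parts. A local identity from \cite{DHK},
obtained by integrating by parts against a product of four heat kernels,
handles the \emph{generic} case, in which the four faces and four edges at $v$
are distinct. Sengupta's theorem that the partition function depends on the
areas only through their sum handles the normalization. The remaining cases,
which include the figure eight, are reduced to the generic one by enlarging the
graph. That step uses the invariance of the measure under refinement
\cite{LevyMarkov} and a comparison of the area derivatives on the two graphs.

More recently, L\'{e}vy \cite{LevyComb} has deduced the equation on oriented
surfaces from an expansion of Wilson loop functionals over highest weights of
$U(N)$. The deduction is short, but the expansion is a substantial theorem,
proved by representation theory. (See also \cite{Dahl2}.)

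The purpose of this note is to prove Theorem \ref{main.thm} directly from the
definition of the measure, with one computation that covers all cases. We fix
$X$ in the Lie algebra and insert a factor $e^{u_iX}$ into the density at
corner $i$. An integral against the density then becomes a function of four
real variables. With $\partial_i=\partial/\partial u_i$, each ingredient of the
equation has a translation:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lcl}
the area derivative $\partial/\partial t_i$ & becomes &
$\frac12\partial_i^2$, summed over $X$;\\
a derivative in the variable of $e_i$ & becomes & $\partial_{i-1}-\partial_i$;\\
the fact that $L$ goes straight across $v$ & becomes &
$\partial_3=\partial_2+\partial_4-\partial_1$.
\end{tabular}
\end{center}
The Makeenko--Migdal equation itself becomes the polynomial identity
\begin{equation}
\partial_1^2-\partial_2^2+(\partial_2+\partial_4-\partial_1)^2-\partial_4^2
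=2(\partial_1-\partial_4)(\partial_1-\partial_2). \label{square}
\end{equation}
No derivative of a product of heat kernels is ever expanded. Moreover, the four
corners are distinct even when the faces or edges are not, so there is no
nongeneric case to treat.

As in \cite{DGHK}, we obtain Theorem \ref{main.thm} from an abstract equation
valid for any structure group (Theorem \ref{abstract.thm}). That formulation,
the notion of extended gauge invariance, and the passage to $U(N)$ are
L\'{e}vy's \cite{LevyMaster}. The closest earlier arguments are the two
edge-variable proofs in \cite{DHK}, from which we take the plan of using the
heat equation and the invariance of Haar measure only at the crossing.
Representing an area derivative by an insertion into a holonomy is in the
spirit of \cite{MM}. What we add is the use of the corner parameters, which
reduce the computation to \eqref{square} and make the other parts of the
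earlier proof unnecessary.

\section{The Yang--Mills measure on a surface}

Let $\Sigma$ be a compact connected surface, which may have boundary and may be
nonorientable. Let $K$ be a compact connected Lie group with a bi-invariant
metric. The symbol $\sum_X$ denotes a sum over an orthonormal basis of its Lie
algebra $\mathfrak{k}$. The heat kernel $\rho_t(h)$ on $K$ is smooth and
positive for $t>0$, is unchanged when $h$ is conjugated or inverted, and
satisfies
\begin{equation}
\frac{\partial}{\partial t}\rho_t(h)=\frac12\Delta\rho_t(h)
=\frac12\sum_X\left.\frac{d^2}{du^2}\rho_t(he^{uX})\right|_{u=0}. \label{heat}
\end{equation}

\subsection{The unconstrained measure}

Let $\G$ be an admissible graph with $n$ unoriented edges. A configuration
$\bx\in K^n$ assigns an \emph{edge variable} in $K$ to each oriented edge, with
inverse edges receiving inverse elements. The holonomy of a path is the product
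of its edge variables, written from right to left, so that
$\hol(L_1L_2)=\hol(L_2)\hol(L_1)$.

Each face $F$ is a disk, and going once around it gives a boundary loop in
$\G$, which turns through each corner of $F$ exactly once. Let $h_F$ be the
holonomy of this loop and let $|F|$ be the area of $F$. The un-normalized and
normalized Yang--Mills measures are given by Sengupta's formula,
\begin{equation}
d\tilde\mu(\bx)=\prod_F\rho_{|F|}(h_F)\,d\nu(\bx),\qquad
\mu=\frac{\tilde\mu}{Z},\qquad Z=\tilde\mu(K^n)>0, \label{sengupta}
\end{equation}
where $\nu$ is the normalized Haar measure on $K^n$. By the symmetries of
$\rho_t$, the starting points and directions of the boundary loops do not
matter. We write $\E$ for integration against $\mu$, and we treat the areas of
the faces as independent positive variables.

\subsection{The constrained measure}

One may require the holonomies around some components of $\partial\Sigma$ to
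lie in prescribed conjugacy classes \cite{Sen2}. Formula \eqref{sengupta} is
kept, and only $\nu$ changes. Suppose a component with successive edge
variables $x_1,\ldots,x_k$ is constrained to the class $C$. Then $x_k$ is
determined by $x_k\cdots x_1=c$, where $c$ is drawn independently from the
conjugation-invariant probability measure on $C$. The edge variables not
determined in this way remain independent and Haar distributed.

With or without constraints, $\nu$ is a probability measure that does not
depend on the areas, and it is invariant under left and right translation of
the variable of any edge not contained in $\partial\Sigma$. Nothing else about
$\nu$ will be used.

\section{The Makeenko--Migdal equation on a surface}

From now on, $v$ is an interior vertex with outgoing edges $e_1,\ldots,e_4$,
labeled as in the introduction, and $a_i$ is the edge variable of $e_i$. We
allow $F_i=F_j$ and $e_i=e_j^{-1}$. We abbreviate
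\[
D=\frac{\partial}{\partial t_1}-\frac{\partial}{\partial t_2}
+\frac{\partial}{\partial t_3}-\frac{\partial}{\partial t_4}.
\]

\subsection{The abstract equation}

For $g\in K$, let $T_i(g):K^n\to K^n$ be the map that replaces $a_i$ by $a_ig$,
and hence $a_i^{-1}$ by $g^{-1}a_i^{-1}$, and changes no other edge. Since $v$
is interior, $T_i(g)$ preserves $\nu$. Maps with different indices commute:
they act either on different edges or on opposite sides of one edge variable.
For $X\in\mathfrak{k}$ and smooth $f:K^n\to\mathbb{C}$, put
\[
X_if=\left.\frac{d}{ds}f\circ T_i(e^{sX})\right|_{s=0},\qquad
\nabla^{a_1}\cdot\nabla^{a_2}f=\sum_XX_1X_2f.
\]

\begin{definition}[cf.\ \cite{LevyMaster} and {\cite[Section 4.2]{DHK}}]
A function $f$ on $K^n$ has \textbf{extended gauge invariance} at $v$ if it is
invariant under $T_1(g)T_3(g)$ and under $T_2(g)T_4(g)$ for every $g\in K$.
\end{definition}

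Only the first of these two conditions will be needed.

\begin{theorem}[Abstract Makeenko--Migdal Equation]\label{abstract.thm}
Let $f:K^n\to\mathbb{C}$ be smooth and invariant under $T_1(g)T_3(g)$ for every
$g\in K$. Then, with or without boundary constraints,
\begin{equation}
D\int_{K^n}f\,d\mu=-\int_{K^n}\nabla^{a_1}\cdot\nabla^{a_2}f\,d\mu,
\label{abstractMM}
\end{equation}
and likewise with $\tilde\mu$ in place of $\mu$.
\end{theorem}

We first check that this contains the $U(N)$ equation.

\begin{proof}[Proof of Theorem \ref{main.thm} from Theorem \ref{abstract.thm}]
Put $H_j=\hol(L_j)$ and $f=\tr(\hol(L))=\tr(H_2H_1)$. Each $L_j$ meets $v$ only
at its two ends, so $T_1(g_1)\cdots T_4(g_4)$ sends $H_1$ to $g_4^{-1}H_1g_1$
and $H_2$ to $g_3^{-1}H_2g_2$. It therefore sends $f$ to
\[
\tr(H_2\,g_2g_4^{-1}\,H_1\,g_1g_3^{-1}).
\]
Thus $f$ has extended gauge invariance, and $X_1X_2f=\tr(H_2XH_1X)$.

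An orthonormal basis of $\mathfrak{u}(N)$ is also a complex orthonormal basis
of $M_N(\mathbb{C})$ for the inner product $N\,\mathrm{trace}(A^\ast B)$, and
$\sum_XXH_1X^\ast$ is the same for all such bases. Using the scaled matrix
units $E_{jk}/\sqrt N$, we find that this sum is $\tr(H_1)I$. Since $X^\ast=-X$
on $\mathfrak{u}(N)$, we get
$\nabla^{a_1}\cdot\nabla^{a_2}f=-\tr(H_1)\tr(H_2)$, and \eqref{abstractMM} is
the desired equation.
\end{proof}

\subsection{Proof of the abstract equation}\label{proof.sec}

Regard each $h_F$ as a cyclic word in the edge variables. Taken together, the
boundary loops of the faces pass through $v$ four times, once at each corner.
The passage at corner $i$ arrives along $e_{i+1}^{-1}$ and leaves along $e_i$,
or does the reverse. It thus marks a gap between cyclically consecutive letters
of $h_{F_i}$, of the form $a_ia_{i+1}^{-1}$ or $a_{i+1}a_i^{-1}$. Given
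$X\in\mathfrak{k}$ and $\bu=(u_1,\ldots,u_4)\in\mathbb{R}^4$, insert a factor
into each of these four gaps, so that corner $i$ reads
\begin{equation}
a_i\,e^{u_iX}\,a_{i+1}^{-1}\qquad\text{or}\qquad
a_{i+1}\,e^{-u_iX}\,a_i^{-1}, \label{insert}
\end{equation}
respectively. Let $W^X(\bx,\bu)$ be the product $\prod_F\rho_{|F|}(h_F)$ with
these insertions made.

For example, the figure eight in $S^2$ has $a_1=a_4^{-1}=x$, $a_2=a_3^{-1}=y$,
and $F_1=F_3$, and
\[
W^X(\bx,\bu)=\rho_{t_1}(x\,e^{u_1X}y^{-1}e^{u_3X})\,
\rho_{t_2}(y\,e^{u_2X})\,\rho_{t_4}(x^{-1}e^{u_4X}).
\]

For smooth $f:K^n\to\mathbb{C}$, define a function on $\mathbb{R}^4$ by
\[
J^X_f(\bu)=\int_{K^n}f(\bx)\,W^X(\bx,\bu)\,d\nu(\bx),
\qquad\text{so that}\qquad J^X_f(0)=\int_{K^n}f\,d\tilde\mu.
\]
The integrand is smooth and $K^n$ is compact, so we may differentiate under the
integral sign. Recall that $\partial_i=\partial/\partial u_i$.

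\begin{lemma}\label{corner.lem}
For every smooth $f$ and every $i$,
\begin{align}
\frac{\partial}{\partial t_i}\int_{K^n}f\,d\tilde\mu
&=\frac12\sum_X\partial_i^2J^X_f(0), \label{area}\\
J^X_{X_if}&=(\partial_{i-1}-\partial_i)J^X_f\quad\text{on }\mathbb{R}^4.
\label{edge}
\end{align}
\end{lemma}

\begin{proof}
Start the boundary loop of $F_i$ at corner $i$. If $u_j=0$ for $j\neq i$, then
$W^X$ is the density in \eqref{sengupta} with the one factor
$\rho_{t_i}(h_{F_i})$ replaced by $\rho_{t_i}(h_{F_i}e^{\pm u_iX})$. So
\eqref{area} is the heat equation \eqref{heat}.

The map $T_i(e^{sX})$ changes the boundary words only where a boundary loop
leaves $v$ along $e_i$ or arrives along $e_i^{-1}$, that is, at corners $i$ and
$i-1$. There the expressions \eqref{insert} become
\[
a_i\,e^{sX}e^{u_iX}\,a_{i+1}^{-1}\qquad\text{and}\qquad
a_{i-1}\,e^{u_{i-1}X}e^{-sX}\,a_i^{-1},
\]
or their inverses. Hence, with $\varepsilon_1,\ldots,\varepsilon_4$ the
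standard basis of $\mathbb{R}^4$,
\[
W^X(T_i(e^{sX})\bx,\bu)=W^X(\bx,\bu+s\varepsilon_i-s\varepsilon_{i-1}).
\]
The substitution $\bx\mapsto T_i(e^{-sX})\bx$ preserves $\nu$, and so gives
\[
J^X_{f\circ T_i(e^{sX})}(\bu)=J^X_f(\bu+s\varepsilon_{i-1}-s\varepsilon_i).
\]
Differentiating at $s=0$ yields \eqref{edge}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract.thm}]
The invariance of $f$ gives $X_1f+X_3f=0$. By \eqref{edge}, it follows that
\[
\partial_3J^X_f=(\partial_2+\partial_4-\partial_1)J^X_f.
\]
This holds on all of $\mathbb{R}^4$ and the $\partial_i$ commute, so also
$\partial_3^2J^X_f=(\partial_2+\partial_4-\partial_1)^2J^X_f$. Using
\eqref{square}, and then \eqref{edge} twice, we obtain
\[
\tfrac12\left(\partial_1^2-\partial_2^2+\partial_3^2-\partial_4^2\right)J^X_f
=-(\partial_4-\partial_1)(\partial_1-\partial_2)J^X_f
=-J^X_{X_1X_2f}.
\]
Set $\bu=0$ and sum over $X$. By \eqref{area}, the result is \eqref{abstractMM}
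for $\tilde\mu$.

The special case $f=1$ says that $DZ=0$. Therefore
$D\int f\,d\mu=Z^{-1}D\int f\,d\tilde\mu$, and \eqref{abstractMM} holds for
$\mu$ as well.
\end{proof}

\end{document}
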